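\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\uhc}{\mathit{uhc}}
\numberwithin{equation}{section}

\begin{document}

\title{Color patterns of Hamilton cycles in hypergraph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $k$-graph system $\{H_i\}$, we ask for a Hamilton $\ell$-cycle whose $i$th edge lies in $H_i$ for every $i$. For graphs, Bowtell, Morris, Pehova and Staden showed that prescribing the colors in this way does not change the asymptotic Dirac threshold. We show that it changes the order of magnitude of the missing degree in hypergraphs, and we find the new order for all $k$, $d$ and $\ell$, up to a logarithmic factor. With $t=\lceil (k-d)/(k-\ell)\rceil$, the minimum relative $d$-degree threshold lies between $1-40\min\{d,\ln(t+1)\}/t$ and $1-10^{-7}/t$. In particular, it is $1-\Theta(1/t)$ for every fixed $d$. For tight cycles it is $1-(k-d)^{-1+o(1)}$, whereas the Han--Zhao bound, conjectured to be the uncolored and the rainbow threshold, is $1-\Theta((k-d)^{-1/2})$. We also show that the rainbow threshold $5/9$ of Tang, Wang, Wang and Yan does not force all color patterns in $3$-graph systems.
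\end{abstract}

\maketitle

\section{Introduction}
By Dirac's theorem \cite{Dirac}, a graph on $n\geq3$ vertices is Hamiltonian as soon as its minimum degree reaches $n/2$. This result has been extended to hypergraphs, and also to systems of graphs in which the edges of the cycle must come from different members. We study the strongest common form of the two extensions, where the member that supplies each edge is fixed in advance.

\subsection{Hamilton cycles in hypergraphs}
Let $H$ be an $n$-vertex $k$-graph and let $d,\ell\in[k-1]$. We write $\delta_d(H)$ for the least number of edges containing a set of $d$ vertices, and $\overline{\delta}_d(H)=\delta_d(H)/\binom{n-d}{k-d}$ for its relative version. Suppose that $s=k-\ell$ divides $n$. A \emph{Hamilton $\ell$-cycle} is an ordering $(x_p)_{p\in\Z_n}$ of the vertices such that each of the sets
\begin{equation}\label{eq:edges}
e_i=\{x_{is},x_{is+1},\ldots,x_{is+k-1}\},\qquad i\in\Z_{n/s},
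\end{equation}
is an edge. It is \emph{tight} if $\ell=k-1$.

The asymptotic minimum relative $d$-degree threshold for tight Hamilton cycles is $1/2$ when $d=k-1$, by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. It is $5/9$ when $d=k-2$. This was shown for $k=3$ by Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS}, and for all $k$ by Lang and Sanhueza-Matamala \cite{LS} and by Polcyn, Reiher, R\"odl and Sch\"ulke \cite{PRRS}. Lang, Schacht and Volec \cite{LSV} obtained the value $5/8$ for $d=k-3$. In general, Han and Zhao \cite{HZ} gave a lower bound of the form $1-\Theta((k-d)^{-1/2})$. In \cite{LS} it is conjectured to be the truth, and the upper bound $1-1/(2(k-d))$ is proved. Lin, Wang, Zhang and Zhou recently confirmed the conjecture in a wide range, which includes the following case.

\begin{theorem}[\cite{LWZZ}]\label{thm:LWZZ}
If $r$ is odd and $k\geq2r$, then the minimum relative $(k-r)$-degree threshold for tight Hamilton cycles in $k$-graphs is $1-2^{-r}\binom{r}{(r-1)/2}$.
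\end{theorem}

For other values of $\ell$ we refer to \cite{Loose}, where the authors ask for general bounds in terms of $k$, $d$ and $\ell$.

\subsection{Rainbow settings in hypergraph systems}
A \emph{$k$-graph system} $\mathbf H=\{H_i\}$ consists of $k$-graphs on a common vertex set $V$, possibly with repetitions. The indices are called \emph{colors}, and $\overline{\delta}_d(\mathbf H)=\min_i\overline{\delta}_d(H_i)$. A subgraph is \emph{rainbow} if its edges can be taken from members with distinct indices.

Joos and Kim \cite{JK} proved the rainbow form of Dirac's theorem. Cheng, Han, Wang, Wang and Yang \cite{CHWWY} treated tight cycles under minimum codegree, and Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia \cite{GHMPS} gave a general method for such results. Tang, Wang, Wang and Yan settled the case $d=k-2$.

\begin{theorem}[\cite{TWWY}]\label{thm:TWWY}
Let $k\geq3$, $\gamma>0$ and let $n$ be sufficiently large. Every system of $n$ $k$-graphs on $n$ vertices with $\overline{\delta}_{k-2}(\mathbf H)\geq5/9+\gamma$ has a rainbow tight Hamilton cycle.
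\end{theorem}

They conjectured that, for every $d$, the rainbow threshold for tight Hamilton cycles equals the uncolored one. In all these results the colors may appear along the cycle in any order. Bowtell, Morris, Pehova and Staden \cite{BMPS} posed the problem of finding every prescribed \emph{color pattern}. Since members of a system may be repeated and reordered, it is enough to consider one pattern.

\begin{definition}[Universality threshold]
Let $\mathbf H=\{H_i\}_{i\in\Z_{n/s}}$, where $s=k-\ell$. An \emph{ordered rainbow Hamilton $\ell$-cycle} is an ordering of $V$ such that the sets in \eqref{eq:edges} satisfy $e_i\in H_i$ for every $i$. We denote by $\uhc_d^\ell(k)$ the infimum of all $\delta$ such that, for all sufficiently large $n$ divisible by $s$, every such system on $n$ vertices with $\overline{\delta}_d(\mathbf H)\geq\delta$ has an ordered rainbow Hamilton $\ell$-cycle.
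\end{definition}

The main result of \cite{BMPS} is that $\uhc_1^1(2)=1/2$, so in graphs the pattern comes for free. Heath, Hyde, Morrison and Ogden \cite{HHMO} gave a sufficient condition for all patterns of powers of Hamilton cycles in graphs. We show that hypergraphs behave differently, and we locate the threshold for all parameters.

\begin{theorem}\label{main}
Let $k\geq2$, let $d,\ell\in[k-1]$ and put $t=\lceil(k-d)/(k-\ell)\rceil$. Then
\[
\frac{1}{10^7\,t}\;\leq\;1-\uhc_d^\ell(k)\;\leq\;\frac{40\min\{d,\ln(t+1)\}}{t}.
\]
\end{theorem}

For fixed $d$, and in particular for minimum vertex degree, the two bounds differ by a constant factor that depends on neither $k$ nor $\ell$. For tight cycles we obtain
\[
1-\uhc_d^{k-1}(k)=(k-d)^{-1+o(1)}\qquad\text{as }k-d\to\infty,
\]
uniformly in $d$. Hence the Han--Zhao bound does not force all patterns once $k-d$ is large, and Theorem~\ref{thm:LWZZ} shows that the universality threshold and the uncolored threshold have different exponents. The first inequality of Theorem~\ref{main} also bounds the uncolored and the rainbow thresholds for every $k$, $d$ and $\ell$.

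The difference between rainbow cycles and prescribed patterns is already visible in the first case of Theorem~\ref{thm:TWWY}, with three distinct hypergraphs.

\begin{theorem}\label{thm:three}
We have $\uhc_1^2(3)\geq\frac59+\frac1{324}$.
\end{theorem}

\subsection{Notation and preliminary}
Throughout the paper,
\[
r=k-d,\qquad s=k-\ell,\qquad t=\lceil r/s\rceil .
\]
We write $x\ll y$ if $x$ is chosen sufficiently small in terms of $y$, and we read hierarchies from right to left. The \emph{density} of a subset of $V^p$ is its size divided by $n^p$. Theorem~\ref{main} is the combination of the next two statements.

\begin{theorem}[Obstruction Theorem]\label{thm:obs}
We have $1-\uhc_d^\ell(k)\leq40\min\{d,\ln(t+1)\}/t$.
\end{theorem}

\begin{theorem}[Embedding Theorem]\label{thm:emb}
If $n$ is sufficiently large and divisible by $s$, then every $n$-vertex $k$-graph system $\{H_i\}_{i\in\Z_{n/s}}$ with minimum relative $d$-degree at least $1-10^{-7}/t$ has an ordered rainbow Hamilton $\ell$-cycle.
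\end{theorem}

For tight cycles with $d\leq k/2$, a bound of the order in Theorem~\ref{thm:emb} can also be derived from the local lemma for random injections of Lu and Sz\'ekely \cite{LuSz}. The point of the theorem is that $k$ enters only through $t$. Its proof uses the following results.

\begin{proposition}[Feige's inequality \cite{Feige}]\label{feige}
If $X_1,\ldots,X_p$ are independent nonnegative random variables of mean $1$, then $\Pr(X_1+\cdots+X_p<p+1)\geq1/13$.
\end{proposition}

\begin{proposition}[Pippenger's theorem, in the form of Kahn \cite{Kahn}]\label{kahn}
For all $K\in\mathbb N$ and $\zeta>0$ there is $\rho>0$ with the following property. Suppose that a hypergraph with edges of size at most $K$ has a fractional matching of total weight $W$, in which the edges through any two given vertices have total weight at most $\rho$. Then it has a matching with at least $(1-\zeta)W$ edges.
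\end{proposition}

\begin{proposition}[Montgomery's template \cite{Mont}]\label{template}
For all sufficiently large $a$ there is a bipartite graph of maximum degree at most $100$ with classes $I$ and $X\cup Y$, where $|I|=3a$ and $X,Y$ are disjoint sets of size $2a$, such that $I$ has a perfect matching to $X'\cup Y$ for every $a$-subset $X'$ of $X$.
\end{proposition}

By deleting vertices, we may give $X$ any size between $a$ and $2a$.

\subsection{Organisation of the paper}
Section 2 proves Theorems~\ref{thm:obs} and~\ref{thm:three}. The obstruction is that consecutive colors forbid the successive values of a statistic of the edge. The statistic is unpredictable from any $d$ vertices, but every Hamilton cycle has a long stretch on which it is constant.

Section 3 contains a connecting statement for sequences of random variables under local constraints. The constraints may overlap in arbitrarily many variables, and the permitted failure probability is an absolute constant. In Section 4 we deduce Theorem~\ref{thm:emb} from an almost cover lemma and an absorption lemma, which are proved in Sections 5 and 6. Section 7 lists what remains open.

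Several ideas come from earlier work. Letting the smallest vertices of a set decide whether it is an edge is familiar from codegree Tur\'an problems \cite{CN,LM}. Joos and K\"uhn \cite{JoKu} used the mixing of random tight walks under codegree conditions. Tail inequalities were applied to fractional matchings in \cite{AFHRRS}, and Feige's inequality in \cite{FJ}. The use of a template to absorb vertices into a fixed color pattern follows \cite{BMPS}.

\section{Obtaining obstructions}
Let $q$ divide $n/s$ and let $\sigma\colon\binom Vk\to\Z_q$. The \emph{sweeping system} of $\sigma$ is given by
\[
H_i=\{e:\sigma(e)\not\equiv i \pmod q\}.
\]
It has at most $q$ distinct members. In an ordered rainbow Hamilton $\ell$-cycle of this system, $\sigma$ is not constant on any $q$ consecutive edges, because one of their colors would forbid the common value. Two choices of $\sigma$ give the following lemmas.

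\begin{lemma}\label{lem:rare}
For every $q\in\mathbb N$, we have $1-\uhc_d^\ell(k)\leq1/q+e^{-r/(3sq)}$.
\end{lemma}

\begin{lemma}\label{lem:order}
For every $q\in\mathbb N$ with $q\leq k/(10ds)$, we have $1-\uhc_d^\ell(k)\leq1/q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
The bound $40\ln(t+1)/t$ is trivial if $t=1$ or $t<6\ln t$. Otherwise take $q=\lfloor t/(6\ln t)\rfloor\geq1$. Since $r/s\geq t/2$, Lemma~\ref{lem:rare} gives the bound $(12\ln t+1)/t\leq40\ln(t+1)/t$.

The bound $40d/t$ is trivial if $k<10ds$, as then $t\leq10d$. Otherwise take $q=\lfloor k/(10ds)\rfloor\geq 1$. Since $t\leq2k/s$, Lemma~\ref{lem:order} gives the bound $20ds/k\leq40d/t$.
\end{proof}

\subsection{The proof of Lemma \ref{lem:rare}}
Let $n$ be a large multiple of $3sq^2$ and let $X\subseteq V$ have size $n/(3sq)$. Choose $f\colon V\to\Z_q$ which vanishes outside $X$ and takes each value equally often on $X$. Put $\sigma(e)=\sum_{v\in e}f(v)$.

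Take $r$ independent uniformly random vertices. With probability at least $1-e^{-r/(3sq)}$ one of them is in $X$, and conditional on this the sum of their $f$-values is uniform in $\Z_q$. Hence the sweeping system has minimum relative $d$-degree at least $1-1/q-e^{-r/(3sq)}-o(1)$.

Given any cyclic ordering of $V$, split the sets $e_i$ into $n/(sq)$ groups of $q$ consecutive sets. The sets containing a given vertex are consecutive. So for each vertex there are at most two groups in which it belongs to some but not all sets. As $2|X|<n/(sq)$, there is a group on which $e_i\cap X$ is constant. Then $\sigma$ is constant on this group, so the ordering is not an ordered rainbow Hamilton $\ell$-cycle. \qed

\subsection{The proof of Lemma \ref{lem:order}}
Let $V=[n]$, where $n$ is a large multiple of $sq$. Let $\sigma(e)$ be the sum of the $d+1$ smallest elements of $e$, modulo $q$.

Fix a $d$-set $S$ and split $[n]$ into intervals of length $q$. All but an $o(1)$ proportion of the $r$-sets $R\subseteq V\setminus S$ have their elements in distinct intervals that avoid $S$. For such $R$, the element $\min R$ is among the $d+1$ smallest elements of $S\cup R$. As it moves through its interval, the relative order of the elements is unchanged, and $\sigma(S\cup R)$ takes every value once. So the minimum relative $d$-degree is $1-1/q-o(1)$.

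Consider any cyclic ordering of $V$, and call a set of $\lceil k/2\rceil$ consecutive vertices an \emph{arc}. Note that $\lceil k/2\rceil\geq d+1$. Choose an arc $A$ whose $(d+1)$th smallest element $z$ is as small as possible, and call a vertex \emph{low} if it is at most $z$. Then $A$ has $d+1$ low vertices, and no arc has more.

At least $\lfloor k/(2s)\rfloor\geq5dq$ consecutive sets $e_i$ contain $A$. They all lie in the union of $A$ and its two neighboring arcs. Along this sequence of sets, each of the at most $2(d+1)$ low vertices of the neighboring arcs enters or leaves at most once. Thus the sequence splits into at most $2d+3\leq5d$ runs, on each of which the set of low vertices of $e_i$ is constant. One run has length at least $q$. Every set in it has at least $d+1$ low vertices, so $\sigma$ is constant on it. Again there is no ordered rainbow Hamilton $\ell$-cycle. \qed

\subsection{The proof of Theorem \ref{thm:three}}
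Let $n$ be a large multiple of $3$. Partition $V$ into a single vertex $z$ and sets $U_0,U_1,U_2$ of size $n/3+O(1)$. Choose $T_i\subseteq U_i$ of size $\tau n+O(1)$, where $\tau=1/18$. The indices of these sets are read modulo $3$.

The link of $z$ in $H_i$ consists of the pairs that meet $U_i$ and the pairs inside $T_{i+1}$. A triple avoiding $z$ is an edge of $H_i$ unless
\begin{itemize}
\item[(N1)] it has one vertex in $U_{i+1}$, a second in $U_{i+2}\cup T_i$ and the third in $U_{i+1}\cup U_{i+2}$, or
\item[(N2)] it has at least two vertices in $T_{i+2}$.
\end{itemize}
The relative degree of $z$ is $5/9+\tau^2+o(1)$. For any other vertex $v$, the proportion of pairs that form a non-edge of $H_i$ with $v$ is, up to $o(1)$, at most
\[
\tfrac13+\tfrac{4\tau}3\ \text{ if }v\in U_{i+1},\qquad
\tfrac13+\tfrac{2\tau}3+\left(\tfrac{4\tau}3-\tau^2\right)\ \text{ if }v\in U_{i+2},\qquad
\tfrac13+\tau^2\ \text{ if }v\in U_i .
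\]
The largest of these numbers is $4/9-\tau^2$. So $\overline{\delta}_1(H_i)=5/9+1/324+o(1)$.

Suppose that there is an ordered rainbow tight Hamilton cycle. After shifting the labels of its positions, we have $x_{j-1}x_jx_{j+1}\in H_j$ for all $j$. The construction is invariant under a cyclic shift of the indices, so we may assume that $x_0=z$. The edge $x_{-1}zx_1\in H_0$ shows that $x_1\in U_0$ or $x_{-1}\in U_0\cup T_1$. We use the following consequence of (N1): if an edge of $H_j$ avoids $z$ and meets both $U_{j+1}$ and $U_{j+2}$, then its third vertex lies in $U_j\setminus T_j$.

Suppose first that $x_1\in U_0$. The edge $zx_1x_2\in H_1$ gives $x_2\in U_1$. By induction, $x_{j+1}\in U_j\setminus T_j$ for $2\leq j\leq n-2$.

Suppose next that $x_{-1}\in U_0\cup T_1$. The edge $x_{-2}x_{-1}z\in H_{-1}$ shows that $x_{-2}\in U_2$ or $x_{-2},x_{-1}\in T_0$. Now consider $x_{-3}x_{-2}x_{-1}\in H_{-2}$. By (N2) the second option is impossible, and then (N1) gives $x_{-3}\in U_1$. By backward induction, $x_{j-1}\in U_j\setminus T_j$ for $-(n-2)\leq j\leq-3$.

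In both cases the cycle contains at most three vertices of $T_0\cup T_1\cup T_2$, a contradiction. \qed

\section{Tools}
All probability spaces in this section are finite, and every point has positive measure.

\subsection{Couplings}
\begin{lemma}[Coupling Lemma]\label{lem:coupling}
Let $X,Y$ be probability spaces. Suppose that every row and every column of $A\subseteq X\times Y$ has measure at least $31/32$. Then there is a function $h$ with $\frac{15}{16}\mathbf 1_A\leq h\leq\frac54\mathbf 1_A$ whose average on every row and every column is $1$. Moreover, for all $\phi\colon X\to\mathbb R$ and $\psi\colon Y\to\mathbb R$,
\begin{equation}\label{eq:gap}
\E\big[h(x,y)(\phi(x)-\psi(y))^2\big]\geq\tfrac12\,\E\big[(\phi(x)-\psi(y))^2\big],
\end{equation}
where both expectations refer to the product measure.
\end{lemma}

\begin{proof}
Let $\alpha(x)$ and $\beta(y)$ be the row and column averages of $1-\frac{15}{16}\mathbf 1_A$. They lie in $[\frac1{16},\frac3{32}]$ and have the same integral. We need a function $0\leq h'\leq\frac5{16}\mathbf 1_A$ with row averages $\alpha$ and column averages $\beta$, for then $h=\frac{15}{16}\mathbf 1_A+h'$ works. By the max-flow min-cut theorem, $h'$ exists provided that
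\[
\int_{X'}\alpha-\int_{Y\setminus Y'}\beta\leq\tfrac5{16}\Pr\big(A\cap(X'\times Y')\big)
\]
for all $X'\subseteq X$ and $Y'\subseteq Y$. The left side equals $\int_{Y'}\beta-\int_{X\setminus X'}\alpha$. By symmetry we may therefore assume that the measures $a$ of $X'$ and $b$ of $Y'$ satisfy $a\leq b$. The left side is at most $\frac{3a}{32}-\frac{1-b}{16}$, which is not positive if $b\leq2/5$. If $b>2/5$, the right side is at least $\frac5{16}a(\frac25-\frac1{32})\geq\frac{3a}{32}$.

Since $\E h=1$ and $0\leq h\leq5/4$, we have $\E(h-1)^2\leq1/4$. By Cauchy--Schwarz, the covariance of $\phi$ and $\psi$ under the density $h$ is at most $\frac12\sqrt{\Var\phi\Var\psi}\leq\frac14(\Var\phi+\Var\psi)$. Hence the left side of \eqref{eq:gap} is at least $(\E\phi-\E\psi)^2+\frac12(\Var\phi+\Var\psi)$, which implies \eqref{eq:gap}.
\end{proof}

\subsection{Chains of constraints}
Let $m,N\in\mathbb N$ and let $\Omega_0,\ldots,\Omega_{N+m-1}$ be probability spaces. We write $\mu$ for the product measure on any set of coordinates. For $0\leq j<N$, let $E_j\subseteq\Omega_j\times\cdots\times\Omega_{j+m}$ be an event. We call these events an \emph{$\varepsilon$-chain} if the following holds for each $j$.
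\begin{itemize}
\item[(C1)] Given any values of the coordinates $j+1,\ldots,j+m-1$, the probability of $E_j$ is at most $\varepsilon$.
\item[(C2)] For each $i$ with $j<i<j+m$, given any values of all coordinates except $i$, the probability of $E_j$ is at most $\varepsilon$.
\end{itemize}
For $0\leq j\leq N$, a \emph{state at $j$} is an element of $\Omega_j\times\cdots\times\Omega_{j+m-1}$. It is \emph{good} if, conditional on it, each of $E_{j-1}$ and $E_j$ has probability at most $1/40$. Here $E_{-1}$ and $E_N$ are regarded as empty.

\begin{lemma}[Chain Lemma]\label{lem:chain}
For every $m$ there is $N_0\geq2m+3$ such that the following holds for every $2^{-12}$-chain with $N\geq N_0$. Given a good state $y$ at $0$ and a good state $y'$ at $N$, choose the coordinates $m,\ldots,N-1$ according to $\mu$. Then with probability at least $2^{-N-2}$ none of the events $E_j$ occurs.
\end{lemma}

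\begin{proof}
We construct a Markov chain on good states that avoids all the events, and then show that it forgets its initial state.

\textbf{Step 1. The Markov chain.}
Let $S_j$ be the set of good states at $j$. Fix all coordinates of a state at $j$ except the first, and choose the first at random. By (C1), $E_j$ has probability at most $2^{-12}$. The same holds for $E_{j-1}$, by (C2) if $m\geq2$ and by (C1) if $m=1$. By Markov's inequality, the state is good with probability at least $1-80\cdot2^{-12}>31/32$. Symmetrically, this also holds if only the last coordinate is random.

If $m=1$, put $g_j=\mathbf 1_{S_j}/\mu(S_j)$. If $m\geq2$, define $g_j$ by applying Lemma~\ref{lem:coupling} to the first and last coordinates of $S_j$, separately for each value of the other $m-2$ coordinates. In both cases $g_j$ is a probability density with
\[
\tfrac{15}{16}\mathbf 1_{S_j}\leq g_j\leq\tfrac54\mathbf 1_{S_j},
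\]
and deleting either the first or the last coordinate from a state with law $g_j\mu$ leaves the product law.

Now fix values $w$ of the coordinates $j+1,\ldots,j+m-1$; if $m=1$, then $w$ is empty. Equip $\{x:(x,w)\in S_j\}$ with the probability measure $g_j(x,w)\mu(x)$, and $\{x':(w,x')\in S_{j+1}\}$ with $g_{j+1}(w,x')\mu(x')$. As the states are good, $E_j$ occupies measure at most $\frac54\cdot\frac1{40}=\frac1{32}$ in each row and column of the product of these two spaces. Let $h_w$ be given by Lemma~\ref{lem:coupling} for the complement of $E_j$.

Let $Z_0$ have law $g_0\mu$. From $Z_j=(x,w)$, move to $Z_{j+1}=(w,x')$ with probability
\begin{equation}\label{eq:step}
g_{j+1}(w,x')h_w(x,x')\mu(x')\leq2\mu(x').
\end{equation}
Then $Z_j$ has law $g_j\mu$ for every $j$, and no event $E_j$ occurs along the chain. By \eqref{eq:step}, for good states $z$ and $z'$,
\begin{equation}\label{eq:density}
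\Pr(Z_{j+m}=z'\mid Z_j=z)\leq2^m\mu(z')\leq2^{m+1}\Pr(Z_{j+m}=z').
\end{equation}

\textbf{Step 2. Decay of variance.}
For $z\in S_j$ put $f_j(z)=\Pr(Z_j=z\mid Z_0=y)/\Pr(Z_j=z)$, and let $F_j=f_j(Z_j)$. Below, $\|\cdot\|$ and $\Var$ are the $L^2$-norm and the variance for the unconditioned chain. We have $\E F_j=1$ and $F_{j+1}=\E[F_j\mid Z_{j+1}]$. So $v_j=\Var F_j$ and $\Delta_j=\|F_j-F_{j+1}\|$ satisfy $\Delta_j^2=v_j-v_{j+1}$.

\begin{claim}
If $j+m\leq N$, then $v_{j+m}\leq\left(1-\frac1{36m}\right)v_j$.
\end{claim}

\begin{proof}
Let $W_j$ consist of the $m-1$ coordinates shared by $Z_j$ and $Z_{j+1}$, and put
\[
u_j=\E[F_j\mid W_j]=\E[F_{j+1}\mid W_j].
\]
Applying \eqref{eq:gap} to $h_w$ and averaging over $w$ gives
\begin{equation}\label{eq:u}
\|F_j-u_j\|^2+\|F_{j+1}-u_j\|^2\leq2\Delta_j^2 .
\end{equation}
If $m=1$, then $u_j=1$, so $v_j\leq2(v_j-v_{j+1})$ and we are done.

Let $m\geq2$. By \eqref{eq:u}, $\|u_i-u_{i+1}\|\leq\sqrt2(\Delta_i+\Delta_{i+1})$. Given the inner $m-2$ coordinates of $Z_{i+1}$, the function $u_i$ depends only on the first coordinate of $Z_{i+1}$, and $u_{i+1}$ only on the last. Thus \eqref{eq:gap}, applied to $g_{i+1}$, lets us pass to the product measure:
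\[
\|u_i-u_{i+1}\|_{L^2(\mu)}\leq2(\Delta_i+\Delta_{i+1}).
\]
With $\Sigma=\Delta_j+\cdots+\Delta_{j+m-1}$, the triangle inequality yields $\|u_j-u_{j+m-1}\|_{L^2(\mu)}\leq4\Sigma$. These two functions depend on disjoint sets of coordinates, so they are independent under $\mu$. Therefore $u_j$ has standard deviation at most $4\Sigma$ under $\mu$. The same is true under the chain, since $W_j$ has law $\mu$. By \eqref{eq:u}, $\sqrt{v_j}\leq\sqrt2\Delta_j+4\Sigma\leq6\Sigma$. Finally, Cauchy--Schwarz gives $v_j\leq36m(v_j-v_{j+m})$.
\end{proof}

\textbf{Step 3. Conclusion.}
By \eqref{eq:density}, $v_m\leq4^{m+1}$. The sequence $v_j$ is nonincreasing, so the claim gives $v_{N-m}\leq4^{-m-2}$ once $N_0$ is large in terms of $m$. Put
\[
G=\Pr(Z_N=y'\mid Z_{N-m})/\Pr(Z_N=y').
\]
Then $\E G=1$, and $0\leq G\leq2^{m+1}$ by \eqref{eq:density}. Hence
\[
\frac{\Pr(Z_N=y'\mid Z_0=y)}{\Pr(Z_N=y')}=\E[F_{N-m}G]\geq1-2^{m+1}\sqrt{v_{N-m}}\geq\frac12,
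\]
and so $\Pr(Z_N=y'\mid Z_0=y)\geq\mu(y')/4$. On the other hand, by \eqref{eq:step} this probability is at most $2^N\mu(y')$ times the probability considered in the lemma. The result follows.
\end{proof}

\section{Framework lemma}\label{sec:frame}
In this section we reduce Theorem~\ref{thm:emb} to two lemmas. From now on, $\mathbf H$ is a system as in that theorem, and
\[
1/n\ll\zeta\ll1/L\ll\beta\ll\alpha\ll1/k .
\]
We assign vertices to the \emph{positions} in $\Z_n$, allowing repetitions for the moment. The \emph{$i$th window} consists of the positions $is,\ldots,is+k-1$. It is \emph{violated} if it receives $k$ distinct vertices that do not form an edge of $H_i$. We seek a bijective assignment with no violated window. The degree condition says the following:
\begin{itemize}
\item[(D)] if at least $r$ positions of a window receive independent uniformly random vertices and its other positions are fixed arbitrarily, then it is violated with probability at most $10^{-7}/t$.
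\end{itemize}

Put
\[
m=\max\{1,\lfloor k/(r+2)\rfloor\},\qquad J=m\lfloor n/k\rfloor,\qquad c_j=\lfloor jn/J\rfloor .
\]
The \emph{blocks} $B_j=\{c_j,\ldots,c_{j+1}-1\}$, for $j\in\Z_J$, partition $\Z_n$. The position $c_j$ is the \emph{head} of $B_j$, and the rest of $B_j$ is its \emph{tail}. Since $k\leq mn/J<k+1$, we have
\begin{equation}\label{eq:blocks}
c_{j+m}-c_j\in\{k,k+1\},\qquad\lfloor k/m\rfloor\leq|B_j|\leq\lceil(k+1)/m\rceil\leq2r+4\leq6r .
\end{equation}
In particular, $|B_j|\geq r+2$ if $m\geq2$. A window that starts in $B_j$ lies in $B_j\cup\cdots\cup B_{j+m}$. Let $E_j$ be the event that some window starting in $B_j$ is violated.

\begin{definition}[Anchor]
An \emph{anchor at $j$} is an assignment of vertices to $B_j\cup\cdots\cup B_{j+m-1}$ such that, if all other positions receive independent uniformly random vertices, then each of $E_{j-1}$ and $E_j$ has probability at most $1/120$.
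\end{definition}

Let $N_0$ be given by Lemma~\ref{lem:chain}, and put $a=\lceil\alpha n\rceil$ and $b=\lceil\beta n\rceil$. Split the cyclic sequence of blocks into intervals, called \emph{segments}, as follows. There are $3a$ \emph{absorbing} segments and $b$ \emph{spare} segments, each with $N_0$ blocks. All other segments are \emph{long}, and have between $L$ and $2L$ blocks.

The first $m$ blocks of every segment will carry an anchor, and its other blocks and positions are called \emph{free}. The head of the second free block is the \emph{slot} of the segment. A \emph{filling} is an assignment of vertices to the free positions. Suppose that a segment consists of $B_j,\ldots,B_{j+N-1}$, and that anchors at $j$ and $j+N$ are given. These anchors and a filling determine whether $E_j,\ldots,E_{j+N-1}$ occur. The filling is \emph{valid} if none of them does.

Let $P$ and $Q$ be the total numbers of free positions in the long and in the spare segments, respectively. The hierarchy gives
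\begin{equation}\label{eq:PQ}
P\geq\left(1-\frac1{100r}\right)n\qquad\text{and}\qquad b\leq Q\leq6rN_0b\leq a.
\end{equation}

\begin{definition}[Almost cover]
Given anchors for all segments, an \emph{almost cover} in $V'\subseteq V$ consists of valid fillings for all but at most $\zeta n$ long segments, which use only vertices of $V'$ and altogether use no vertex twice.
\end{definition}

\begin{lemma}[Absorption Lemma]\label{lem:absorb}
There are a set $V'\subseteq V$ of size $P+\lfloor b/2\rfloor$ and anchors for all segments such that every almost cover in $V'$ extends to an ordered rainbow Hamilton $\ell$-cycle.
\end{lemma}

\begin{lemma}[Almost Cover Lemma]\label{lem:cover}
For any choice of anchors and any set $V'\subseteq V$ of size $P+\lfloor b/2\rfloor$, there is an almost cover in $V'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Take $V'$ and the anchors from Lemma~\ref{lem:absorb}. Lemma~\ref{lem:cover} provides an almost cover in $V'$, and this extends to the required cycle.
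\end{proof}

\section{Almost Covering}
\subsection{Connecting}
We first check that the events $E_j$ form a chain, even when all heads are fixed. Put $\varepsilon_0=6\cdot10^{-7}$.

\begin{proposition}\label{prop:blocks}
Assign independent uniformly random vertices either to the tails of $B_j$ and $B_{j+m}$, or to the tail of a single block $B_i$ with $j<i<j+m$. Fix all other positions arbitrarily. Then $\Pr(E_j)\leq\varepsilon_0$.
\end{proposition}

\begin{proof}
At most $\lceil6r/s\rceil\leq6t$ windows start in $B_j$. By (D), it suffices to show that each of them contains at least $r$ random positions. Note that a window contains at most one of the heads $c_j$ and $c_{j+m}$, by \eqref{eq:blocks}.

If $m=1$, the window lies in $B_j\cup B_{j+1}$, so it has at least $k-1\geq r$ random positions. Let $m\geq2$. The blocks strictly between $B_j$ and $B_{j+m}$ have at most $k+1-|B_j|\leq k-r-1$ positions in total. So the window has at least $r+1$ positions in $B_j\cup B_{j+m}$, and at least $r$ of these are in the tails. Moreover, the window contains all positions from $c_{j+1}$ to $c_{j+m}-2$. Hence it contains at least $|B_i|-2\geq r$ positions of the tail of $B_i$ whenever $j<i<j+m$.
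\end{proof}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Consider a segment with $N$ blocks, and suppose that its anchor and the anchor of the next segment are given.
\begin{itemize}
\item[(i)] Let $\Lambda\subseteq V$ with $1\leq|\Lambda|\leq100$. At least a $2^{-N-2}$ proportion of the assignments to the free positions other than the slot give a valid filling for every choice of a vertex of $\Lambda$ in the slot.
\item[(ii)] For each free block $B_i$, let $\Omega_i\subseteq V^{B_i}$. For the first and the last free block, suppose that $\Omega_i$ has density at least $1/3$. For the other free blocks, suppose that $\Omega_i=R_i\times G_i$, where $R_i\subseteq V$ is a nonempty set of values for the head and $G_i$ is a set of assignments to the tail with density at least $1/15$. Then at least a $2^{-N-2}$ proportion of the fillings in $\prod_i\Omega_i$ are valid.
\end{itemize}
\end{lemma}

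\begin{proof}
We apply Lemma~\ref{lem:chain} with one coordinate for each block of the segment and of the next anchor. Unless stated otherwise, the space of $B_i$ is $V^{B_i}$ with the uniform measure.

For (i), omit the slot from its block, and replace each event by its union over all choices of a vertex of $\Lambda$ in the slot. By Proposition~\ref{prop:blocks}, the new events form a $100\varepsilon_0$-chain. The first and last events do not involve the slot, so the two anchors are good states.

For (ii), give each free block the uniform measure on $\Omega_i$. Conditions (C1) and (C2) involve at most two random blocks. Each of them increases the bound of Proposition~\ref{prop:blocks} by a factor of at most $15$, so we obtain a $225\varepsilon_0$-chain. The conditional probabilities in the definition of the two anchors increase by a factor of at most $3$, so the anchors are good states.

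Since $225\varepsilon_0<2^{-12}$, both statements follow.
\end{proof}

\subsection{The proof of Lemma \ref{lem:cover}}
Put $\eta=\beta/10$. We first find a well-spread distribution on the fillings of a single segment.

\begin{claim}\label{claim:spread}
There is $K=K(k,L,\eta)$ such that every long segment, say with $p$ free positions, admits a probability distribution on its valid injective fillings in $V'$ with the following properties. Each filling has probability at most $Kn^{-p}$, and each vertex is used with probability at most $(1+3\eta)p/|V'|$.
\end{claim}

\begin{proof}
Let $\omega\colon V'\to[0,\infty)$ have average $1$. The weight of an assignment is the sum of the $\omega$-values of its entries. We will find at least $n^p/K$ valid injective fillings in $V'$, each of weight at most $(1+3\eta)p$, with $K$ independent of $\omega$.

Let $R$ consist of $\lceil\eta|V'|\rceil$ vertices of least weight, and let $\omega_0$ be the largest weight in $R$. Put $\omega'=\max\{\omega-\omega_0,0\}$, and let $\omega_1$ be the average of $\omega'$ on $V'$. Fewer than $\eta|V'|$ vertices have weight below $\omega_0$. Thus $\omega_0+\omega_1$, which is the average of $\max\{\omega,\omega_0\}$, is at most $1+\eta\omega_0$. It follows that
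\[
\omega_0+\omega_1\leq1/(1-\eta)\leq1+2\eta .
\]

By \eqref{eq:blocks} and \eqref{eq:PQ}, $(|V'|/n)^{|B_i|}\geq0.94$ for every block. For the first and the last free block, let $\Omega_i$ consist of the assignments in $V'$ of weight at most $2|B_i|$. By Markov's inequality, its density is at least $0.94/2>1/3$.

For every other free block, let $G_i$ consist of the assignments in $V'$ to the tail whose $\omega'$-sum is at most $|B_i|\omega_1$. The tail has $|B_i|-1$ positions, so Proposition~\ref{feige} shows that $G_i$ has density at least $0.94/13>1/15$. (This is trivial if $\omega_1=0$.) Put $\Omega_i=R\times G_i$. As $\omega\leq\omega_0+\omega'$ and $\omega'$ vanishes on $R$, every member of $\Omega_i$ has weight at most $|B_i|(\omega_0+\omega_1)\leq(1+2\eta)|B_i|$.

So every filling in $\prod_i\Omega_i$ has weight at most $(1+2\eta)p+12r\leq(1+3\eta)p$. Each $\Omega_i$ has density at least $\eta/30$. By Lemma~\ref{lem:connect}(ii), the valid fillings in $\prod_i\Omega_i$ have density at least $2^{-2L-2}(\eta/30)^{2L}$. Only $O(n^{p-1})$ fillings are not injective, so the required $K$ exists.

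The distributions on valid injective fillings in $V'$ whose point masses are at most $Kn^{-p}$ form a compact convex set. We have shown that, for each $\omega$, one of them has expected weight at most $(1+3\eta)p$. By the minimax theorem, a single distribution satisfies this for all $\omega$. Taking $\omega$ to be $|V'|$ times the indicator of a vertex proves the claim.
\end{proof}

Form an auxiliary hypergraph whose vertices are the long segments and the elements of $V'$. Each valid injective filling in $V'$ gives an edge, consisting of its segment and the vertices it uses. Give this edge the probability of the filling in Claim~\ref{claim:spread}, adding the weights of identical edges.

Every long segment has total weight $1$. Every vertex of $V'$ has total weight at most $(1+3\eta)P/|V'|$, which is at most $1$ because $3\eta P\leq\lfloor b/2\rfloor$. So we have a fractional matching whose total weight is the number of long segments. Within one segment, a given vertex is used with probability $O(1/n)$ and two given vertices with probability $O(1/n^2)$. Hence any two vertices of the auxiliary hypergraph lie in edges of total weight $O(1/n)$. The edges have size at most $12rL+1$. By Proposition~\ref{kahn}, there is a matching that covers all but at most $\zeta n$ long segments, and it gives an almost cover. \qed

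\section{Absorption}
We now prove Lemma~\ref{lem:absorb}. A random set $X$ will be used to fill the positions missed by the almost cover. The unused part of $X$ will go into the slots of the absorbing segments.

\subsection{The reservoir}
Put $D=Q-\lfloor b/2\rfloor$. By \eqref{eq:PQ}, $0\leq D\leq a$.

\begin{claim}\label{claim:X}
There is a set $X\subseteq V$ of size $a+D$ with the following property. Consider any segment, say with $N$ blocks and $p$ free positions, any anchors at its two ends, and any $v\in V$. Then at least $2^{-N-3}|X|^{p-1}$ valid fillings have $v$ in the slot and distinct vertices of $X$ in the other free positions.
\end{claim}

\begin{proof}
Choose $X$ uniformly at random among the sets of this size. By Lemma~\ref{lem:connect}(i) with $\Lambda=\{v\}$, the expected number of such fillings is at least $(2^{-N-2}-o(1))|X|^{p-1}$. Exchanging one vertex of $X$ for another changes this number by $O(n^{p-2})$. By the bounded differences inequality for random subsets, the required bound fails with probability $e^{-\Omega(n)}$. There are only polynomially many choices of the segment, the anchors and $v$, so a union bound finishes the proof.
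\end{proof}

\subsection{The proof of Lemma \ref{lem:absorb}}
Let $X$ be given by Claim~\ref{claim:X}, and choose $Y\subseteq V\setminus X$ of size $2a$. Let $I$ be the set of slots of the absorbing segments. Place a template from Proposition~\ref{template} between $I$ and $X\cup Y$. Each slot in $I$ has between $1$ and $100$ neighbors in it.

By Proposition~\ref{prop:blocks} and Markov's inequality, a random assignment to $m$ consecutive blocks is an anchor with probability at least $1-240\varepsilon_0>1/2$. We choose anchors for all segments one by one. Then, for each absorbing segment, we use Lemma~\ref{lem:connect}(i) to assign vertices to its free positions other than the slot, with $\Lambda$ being the neighborhood of the slot in the template.

At each of these steps we require that the new vertices are distinct, lie outside $X\cup Y$ and have not been used before. Only $O_k(\alpha n)$ vertices are ever excluded. So these requirements rule out a proportion $O_k(\alpha)<2^{-N_0-2}$ of the assignments, and all the choices can be made.

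Let $V'$ be the set of unused vertices outside $X\cup Y$. There are $3a+P+Q$ unassigned positions, and $|X\cup Y|=3a+D$. Hence
\[
|V'|=P+Q-D=P+\lfloor b/2\rfloor .
\]

Now let an almost cover in $V'$ be given. The long segments that it misses have at most $12rL\zeta n$ free positions in total. Thus at most $\lfloor b/2\rfloor+12rL\zeta n\leq b$ vertices of $V'$ are uncovered. Put them into the slots of distinct spare segments.

We fill the missed long segments one by one with unused vertices of $X$. For each of them, put an unused vertex of $X$ in the slot and apply Claim~\ref{claim:X}. At most $12rL\zeta n$ vertices of $X$ are used during this process. Since $\zeta\ll1/L,\alpha$, fewer than $2^{-2L-3}|X|^{p-1}$ tuples in $X^{p-1}$ contain a used vertex, so a suitable filling always exists.

Next we complete the spare segments in the same way, putting an unused vertex of $X$ in the slot if it is still empty. At most $Q+12rL\zeta n\leq7rN_0b$ vertices of $X$ are used in total. Since $\beta\ll\alpha,1/k$, fewer than $2^{-N_0-3}|X|^{p-1}$ tuples contain a used vertex, and again Claim~\ref{claim:X} provides a suitable filling.

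The $P+Q$ free positions of the long and spare segments are now occupied by all of $V'$ and by $P+Q-|V'|=D$ vertices of $X$. So the set $X'$ of unused vertices of $X$ has size exactly $a$. The template has a perfect matching between $I$ and $X'\cup Y$, and we fill the slots in $I$ accordingly. This makes the filling of every absorbing segment valid.

We have obtained a bijection from $\Z_n$ to $V$ in which every segment has a valid filling. Thus no event $E_j$ occurs, and for every $i$ the $i$th window carries an edge of $H_i$. This is an ordered rainbow Hamilton $\ell$-cycle. \qed

\section{Concluding Remarks}
Theorem~\ref{main} determines the order of $1-\uhc_d^\ell(k)$ when $d$ is bounded. When $d$ grows, it leaves a factor of order $\min\{d,\ln(t+1)\}$, which we have not been able to remove. The proof of Theorem~\ref{thm:emb} does not use that the vertices of an edge may be permuted. Such permutations should allow the rare vertices of Lemma~\ref{lem:rare} to be placed where they are needed, and so we expect the constructions to be closer to the truth.

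\begin{conjecture}
There is $c>0$ such that $1-\uhc_d^{k-1}(k)\geq c\ln(k-d)/(k-d)$ whenever $d\geq k/2$.
\end{conjecture}

Our results do not affect the conjecture of \cite{TWWY} on rainbow tight Hamilton cycles. They do show that, for large $k-d$, the conjectured rainbow threshold can only be reached by choosing the order of the colors. For small $k-d$ the picture is incomplete. We have not optimized the construction in Theorem~\ref{thm:three}, and it would be interesting to determine $\uhc_1^2(3)$ and to decide whether $\uhc_{k-2}^{k-1}(k)>5/9$ for every $k\geq3$.

\end{document}
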